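\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=3.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Alt}{\mathbb{A}}
\newcommand{\gauss}{\mathcal{N}(0,1)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Tr}{\mathrm{Tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The combinatorial CLT for transitive groups]{The combinatorial central limit theorem
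for transitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite transitive permutation groups $G$ for which the statistics
\[ \sum_{x} \zeta\big(x,\pi(x)\big), \]
with $\pi$ uniformly distributed on $G$, are asymptotically normal under Lyapunov's condition on
the matrix $\zeta$. They are explicit variants of wreath products of a bounded group with a symmetric
group, and all of them satisfy Bolthausen's Berry--Esseen bound. In particular, among primitive groups
of large degree, Hoeffding's theorem holds for the alternating and symmetric groups and for no others.
This answers, for the classical third moment condition, a question of Dodos and Tyros.

The classification is quantitative: the best constant in Bolthausen's inequality for $G$ is
polynomially equivalent to a purely group-theoretic parameter. The main tool is a list of obstructions
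to normality which covers every transitive group. It draws on the arithmetic of character values,
the classification of $2$-transitive groups, and an exponential sum estimate for the Suzuki groups.
\end{abstract}

\maketitle

\tableofcontents


\part{Introduction}

\section{Normal approximation of linear statistics on permutation groups} \label{sec1}

\subsection{Framework}

Let $I$ be a finite set with $n\ge 2$ elements, let $G$ be a transitive subgroup of the symmetric
group $\Sym_I$, and let $\pi$ be a uniformly distributed element of $G$. A matrix
$\zeta\colon I\times I\to\rr$ determines the statistic
\begin{equation} \label{e1.1}
Z_\zeta=Z_\zeta(\pi)\coloneqq\sum_{x\in I}\zeta\big(x,\pi(x)\big).
\end{equation}
For $G=\Sym_I$, its normal approximation is the combinatorial central limit theorem of
Wald/Wolfowitz \cite{WW44}, Hoeffding \cite{Ho51} and Bolthausen \cite{Bo84}.

Dodos and Tyros \cite[Remark 7.4]{DT22} asked which transitive groups admit a quantitative normal
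approximation of \eqref{e1.1} under suitable conditions on $\zeta$, and they singled out the alternating
groups as a first case. We give a complete answer when the condition is the classical one, namely,
that the Lyapunov ratio of $\zeta$ is small.

\subsection{Relevant parameters}

\subsubsection{\!}

Let $\sigma^2=\sigma(\zeta)^2$ be the variance of $Z_\zeta$; we only consider matrices with $\sigma>0$.
Writing $d_K$ for the Kolmogorov distance, set
\begin{equation} \label{e1.2}
L(\zeta)\coloneqq\frac{1}{n\sigma^3}\sum_{x,y\in I}|\zeta(x,y)|^3 \qquad\text{and}\qquad
\Delta(\zeta)\coloneqq d_K\Big(\frac{Z_\zeta-\ave[Z_\zeta]}{\sigma},\gauss\Big).
\end{equation}
We call $L(\zeta)$ the \textit{Lyapunov ratio} of $\zeta$, and we call
\begin{equation} \label{e1.3}
B(G)\coloneqq\sup_\zeta\frac{\Delta(\zeta)}{L(\zeta)}
\end{equation}
the \textit{Bolthausen constant} of $G$. By H\"older's inequality and transitivity,
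$\sigma^3\le\ave\big[|Z_\zeta|^3\big]\le n\sum|\zeta(x,y)|^3$, and so
\begin{equation} \label{e1.4}
B(G)\le n^2.
\end{equation}
Centering the rows and columns of $\zeta$ changes $Z_\zeta$ by a constant and multiplies $L(\zeta)$ by
at most $64$. Thus it makes no difference, in what follows, whether or not matrices are required to have
zero row and column sums.

\subsubsection{\!}

The second parameter involves no probability. Let $m,k$ be positive integers, and let $N$ be a subgroup
of $\Sym_m$. The wreath product $N\wr\Sym_k$ consists of the permutations
\begin{equation} \label{e1.5}
(h_1,\dots,h_k;\tau)\colon (u,i)\mapsto\big(h_i(u),\tau(i)\big)
\qquad (h_1,\dots,h_k\in N,\ \tau\in\Sym_k)
\end{equation}
of $[m]\times[k]$. Let $D(N,k)$ be the subgroup in which $\tau$ is even and
$h_1\cdots h_k\in[N,N]$; this is the commutator subgroup of $N\wr\Sym_k$. Also let $N^{(2)}$ be the
\textit{$2$-closure} of $N$, that is, the group of all permutations of $[m]$ which preserve every orbit
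of $N$ on $[m]^2$.

\begin{defn}[Wreath type] \label{d1.1}
The group $G$ is of \emph{wreath type with fibres of size $m$} if, for some identification of $I$ with
$[m]\times[k]$ and some transitive subgroup $N$ of $\Sym_m$,
\begin{equation} \label{e1.6}
D(N,k)\subseteq G\subseteq N^{(2)}\wr\Sym_k.
\end{equation}
The least such $m$ is denoted by $w(G)$.
\end{defn}
The choice $k=1$ and $N=G$ shows that $w(G)\le n$. We have $w(G)=1$ exactly when $G$ contains the
alternating group $\Alt_n$, and $w(G)=n$ for every other primitive group.

\subsection{Main estimate}

Our first theorem says that the two parameters control each other.

\begin{thm} \label{t1.2}
There is an absolute constant $c>0$ such that every finite transitive permutation group $G$ satisfies
\begin{equation} \label{e1.7}
c\, w(G)^{1/8}\le B(G)\le 2^{16}\, w(G)^2.
\end{equation}
\end{thm}

A large value of $B(G)$ would be compatible with a central limit theorem at a slower rate. The second
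theorem shows that no family of groups behaves in this way.

\begin{thm}[Classification] \label{t1.3}
For every family $\mathcal{G}$ of finite transitive permutation groups, the following are equivalent.
\begin{enumerate}
\item[(i)] For every sequence $(G_j)$ in $\mathcal{G}$ and all matrices $\zeta_j$ for $G_j$ with
$L(\zeta_j)\to0$, the standardized statistics $Z_{\zeta_j}$ converge in distribution to $\gauss$.
\item[(ii)] There is a constant $C$ such that $\Delta(\zeta)\le C\, L(\zeta)$ for every
$G\in\mathcal{G}$ and every $\zeta$.
\item[(iii)] The groups in $\mathcal{G}$ are of wreath type with fibres of bounded size.
\end{enumerate}
\end{thm}

\begin{rem} \label{r1.4}
The exponent $2$ in \eqref{e1.7} is optimal (Corollary \ref{c3.2}). We do not claim that the exponent
$1/8$ is.
\end{rem}

\begin{rem} \label{r1.5}
The class of groups does not change if in (i) we also require that $\max|\zeta_j|/\sigma(\zeta_j)\to0$,
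as in Hoeffding's original theorem; see Remark \ref{r9.1}. Theorem \ref{t1.3} does not exclude normal
approximation under hypotheses tailored to a particular group, such as those of \cite{BC05,DT22}.
\end{rem}

\begin{rem} \label{r1.6}
The upper bound in \eqref{e1.7} uses no classification results. The lower bound and Theorem \ref{t1.3}
use the list of finite $2$-transitive groups, and hence the classification of finite simple groups.
This seems hard to avoid. By truncation and the method of moments, (i) holds for any sequence of
$t_j$-transitive groups with $t_j\to\infty$. So Theorem \ref{t1.3} implies that the degree of transitivity
is bounded outside $\Alt_n$ and $\Sym_n$, and we know of no proof of this fact which is independent
of the classification.
\end{rem}


\section{Main tool: obstructions to normality} \label{sec2}

\subsection{Symmetric groups}

In our notation, Bolthausen's theorem \cite{Bo84} states that $B(\Sym_n)$ is bounded. Chen and Fang
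\cite{CF15}, following Ho/Chen \cite{HC78}, extended it to matrices with independent random entries.
Their theorem, recalled in Section \ref{sec5}, settles the full wreath products $N\wr\Sym_k$ and is the
starting point of our upper bound.

\subsection{Other groups}

The results of Barbour/Chen \cite{BC05} and Dodos/Tyros \cite{DT22} can be read as results on the actions
of $\Sym_n$ on pairs and on tuples of fixed length. They assume that the component of order one dominates
the statistic. Diaconis and Tung \cite{DiT24} studied Poisson approximation in large permutation groups.
In survey sampling, J. Chen \cite{Ch26} recently used block designs to show that low-order inclusion
probabilities do not determine asymptotic normality. For the orthogonal groups no size condition is needed:
by a theorem of D'Aristotile, Diaconis and Newman \cite{DDN03}, all linear statistics are asymptotically
normal. We are not aware of an earlier converse to the combinatorial CLT for general permutation groups.

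\subsection{Arbitrary transitive groups}

Let $d(G)$ be the least dimension of a nonzero $G$-invariant space of complex functions on $I$ with
sum zero, and set
\begin{equation} \label{e2.1}
K(G)\coloneqq \frac{n}{d(G)}>1.
\end{equation}
The following theorem constructs non-gaussian statistics, both when $K(G)$ is large and when it is small.

\begin{thm} \label{t2.1}
There are absolute constants $c,C>0$ with the following property. Let $G$ be a transitive group of
degree $n$, and set $K\coloneqq K(G)$.
\begin{enumerate}
\item[(1)] There is a matrix $\zeta$ with $L(\zeta)\le 3K^{-2}$ and $\Delta(\zeta)\ge c$.
\item[(2)] If $w(G)>CK^2$, then there is a matrix $\zeta$ which satisfies one of the following:
\begin{enumerate}
\item[(a)] $L(\zeta)\le Cn^{-1/6}$ and $\Delta(\zeta)\ge c$;
\item[(b)] $L(\zeta)\le Cn^{-1/4}$ and $\Delta(\zeta)\ge c/K$;
\item[(c)] $L(\zeta)\le CK^{7/2}n^{-1/2}$ and $\Delta(\zeta)\ge c/K^2$.
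\end{enumerate}
\end{enumerate}
\end{thm}

Part (1) rests on the observation that an irreducible character is itself a statistic of the form
\eqref{e1.1}, and that its values, being algebraic integers, cannot be close to gaussian. This is a variant
of the arguments of Burnside and Thompson on zeros of characters; see \cite[Chapter~3]{Is76} and
\cite{Mi20}. In part (2) we pass to a primitive action on blocks. Alternative (b) occurs when this action
is not $2$-transitive. Alternative (a) occurs when it is $2$-transitive but neither alternating nor
symmetric, and it is the only place where the classification is used. Alternative (c) covers the
remaining groups.


\section{Applications} \label{sec3}

\subsection{Primitive groups}

Here the theorems give a probabilistic characterization of the alternating and symmetric groups.
The proofs for this section are in Section \ref{sec10}.

\begin{cor} \label{c3.1}
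We have $B(\Alt_n)\le 2^{16}$ for every $n\ge3$. If $G$ is a primitive group of degree $n$ which does
not contain $\Alt_n$, then $B(G)\ge c\,n^{1/6}$. Moreover, statement \emph{(i)} of Theorem
\emph{\ref{t1.3}} fails for every family of such groups whose degrees are unbounded.
\end{cor}

This applies to the action of $\Sym_n$ on $r$-element sets when $4\le 2r<n$. Hence the structural
hypothesis in \cite{BC05,DT22} cannot be replaced by Lyapunov's condition.

\subsection{Wreath products and reflection groups}

For these groups we obtain the order of magnitude of the Bolthausen constant.

\begin{cor} \label{c3.2}
If $G$ is of wreath type with $k\ge2$ fibres of size $m$, then $c\,m^2\le B(G)\le 2^{16}m^2$.
\end{cor}

Examples are the Weyl groups of types $B_k$ and $D_k$ acting on $2k$ points and, more generally, the
complex reflection groups $G(m,p,k)$ acting on $mk$ points.

\subsection{The role of the $2$-closure}

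Groups which look very similar can lie on different sides of the classification.

\begin{examp} \label{ex3.3}
Let $G_{m,k}$ be the subgroup of $\Sym_m\wr\Sym_k$ in which $h_1,\dots,h_k$ all have the same sign.
Fix $m$, and let $k\to\infty$. Bolthausen's bound holds if $m\ge4$, while the central limit theorem fails
if $m=2$ or $m=3$.
\end{examp}


\section{Notation} \label{sec4}

We set $[k]\coloneqq\{1,\dots,k\}$. The letters $c,C$ denote positive absolute constants which may change
from line to line. For a finite field $\ff_q$ of characteristic $p$, we write $\Tr$ for the trace to
$\ff_p$, and $\psi_q(x)\coloneqq\exp(2\pi\mathrm{i}\,\Tr(x)/p)$. We will use Weil's bound
\cite[Theorem 5.45]{LN97}:
\begin{equation} \label{e4.1}
\Big|\sum_{u\in\ff_q^*}\psi_q(u+t/u)\Big|\le2\sqrt q \qquad (t\in\ff_q^*).
\end{equation}
The following two consequences of the definition of $\Delta$ are used without further mention.
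\begin{enumerate}
\item[$\bullet$] If $Z_\zeta$ takes some value with probability $\eta$, then $\Delta(\zeta)\ge\eta/2$.
\item[$\bullet$] If $|Z_\zeta-\ave[Z_\zeta]|\le A\sigma$ with probability at least $1-\eta$, then
$2\Delta(\zeta)\ge\prob(|\gauss|>A)-\eta$.
\end{enumerate}


\part{Berry--Esseen bounds for groups of wreath type}

\section{Proof of the upper bound in Theorem \ref*{t1.2}} \label{sec5}

We need the following result \cite[Theorem 1.1]{CF15}.

\begin{thm}[Chen/Fang] \label{t5.1}
Let $k\ge2$, and let $\langle X_{ij}:i,j\in[k]\rangle$ be independent random variables with means $c_{ij}$
and variances $\sigma_{ij}^2$. Assume that the matrix $(c_{ij})$ has zero row and column sums. Let $\tau$
be uniform on $\Sym_k$ and independent of the array, and set $S\coloneqq\sum_iX_{i\tau(i)}$. Then
\begin{equation} \label{e5.1}
\Var(S)=\frac1k\sum_{i,j}\sigma_{ij}^2+\frac1{k-1}\sum_{i,j}c_{ij}^2.
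\end{equation}
If $\Var(S)=1$, then $d_K\big(S,\gauss\big)\le451\gamma$, where
$\gamma\coloneqq\frac1k\sum_{i,j}\ave\big[|X_{ij}|^3\big]$.
\end{thm}

Let $G,N,m,k$ be as in \eqref{e1.6}, and set $W\coloneqq N\wr\Sym_k$ and $D\coloneqq D(N,k)$. We will show
that $B(G)\le2^{16}m^2$. By \eqref{e1.4}, we may assume that $k\ge30$.

\subsection{Reduction to the group $D$}

The pairs of points in different fibres form one orbit of $W$ on $I^2$. The other orbits are the sets
$\{((u,i),(u',i)):(u,u')\in O,\ i\in[k]\}$, where $O$ is an orbit of $N$ on $[m]^2$. By \eqref{e1.6}, the
group $G$ preserves all these sets. Each of them is also an orbit of $D$, because an element of $W$ can be
turned into an element of $D$ by altering it on two fibres which avoid a given pair of points. Hence the law
of $(\pi(x),\pi(x'))$ is the same whether $\pi$ is uniform on $G$, on $W$, or on a coset $gD$ with $g\in G$.
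In particular, $Z_\zeta$ has the same mean and variance in all these cases.

On the coset $gD$, the statistic $Z_\zeta$ has the law of the statistic for $D$ with matrix $\zeta(x,g(y))$.
This matrix has the same entries as $\zeta$, in a different order. Averaging over the cosets, we get
$B(G)\le B(D)$. From now on we fix $\zeta$ with $\sigma=1$. Let $F_D,F_W$ be the distribution functions of
$Z_\zeta-\ave[Z_\zeta]$ for the groups $D,W$, let $\varphi_D,\varphi_W$ be their characteristic functions,
and let $\Phi$ be the standard normal distribution function.

\subsection{The full wreath product}

Let $h_{ij}$ $(i,j\in[k])$ be independent and uniform on $N$, and set
\[ Y_{ij}\coloneqq\sum_{u\in[m]}\zeta\big((u,i),(h_{ij}(u),j)\big). \]
For the group $W$, the statistic $Z_\zeta$ has the law of $\sum_iY_{i\tau(i)}$. Since $N$ is transitive,
H\"older's inequality gives $\ave\big[|Y_{ij}|^3\big]\le m\sum_{u,v}|\zeta((u,i),(v,j))|^3$. Define $X_{ij}$
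by subtracting from $Y_{ij}$ the $i$-th row average and the $j$-th column average of the matrix
$(\ave[Y_{ij}])$, and adding its overall average. Theorem \ref{t5.1} applies to this array, and the
inequalities of Minkowski and Jensen give
\begin{equation} \label{e5.2}
\gamma\le64\,m^2L(\zeta) \qquad\text{and}\qquad \|F_W-\Phi\|_\infty\le451\gamma.
\end{equation}
By \eqref{e5.1}, we have $\sum\sigma_{ij}^2\le k$ and $\sum\ave[X_{ij}^2]\ge k/2$. Therefore
\begin{equation} \label{e5.3}
\sum_{i,j}\sigma_{ij}\le k^{3/2} \qquad\text{and}\qquad \gamma\ge(8k)^{-1/2}.
\end{equation}

\subsection{Comparing characteristic functions}

\begin{lem} \label{l5.2}
If $|t|\le T\coloneqq\sqrt k/6$, then $|\varphi_D(t)-\varphi_W(t)|\le3\cdot2^{-k}$.
\end{lem}
\begin{proof}
For every linear character $\lambda$ of $N$ set
$M^\lambda_{ij}\coloneqq\ave\big[\lambda(h_{ij})e^{\mathrm{i}tX_{ij}}\big]$. The uniform measure on $D$ has
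density $(1+\mathrm{sgn}\,\tau)\sum_\lambda\lambda(h_1\cdots h_k)$ with respect to the uniform measure on $W$.
Hence
\begin{equation} \label{e5.4}
\varphi_D(t)=\varphi_W(t)+\frac{\det(M^1)}{k!}+
\frac1{k!}\sum_{\tau\in\Sym_k}(1+\mathrm{sgn}\,\tau)\sum_{\lambda\ne1}\prod_{i=1}^kM^\lambda_{i\tau(i)}.
\end{equation}
By Hadamard's inequality, the second term has modulus at most $k^{k/2}/k!\le(e/\sqrt k)^k\le2^{-k}$.
By Bessel's inequality in $L_2(N)$,
\[ \sum_{\lambda\ne1}|M^\lambda_{ij}|^2\le\Var\big(e^{\mathrm{i}tX_{ij}}\big)\le t^2\sigma_{ij}^2. \]
Apply the Cauchy--Schwarz inequality to two factors of the product in \eqref{e5.4}, and bound the remaining
factors individually. It follows that the last term of \eqref{e5.4} has modulus at most
\[ \frac{2|t|^k}{k!}\sum_\tau\prod_i\sigma_{i\tau(i)}
\le\frac{2|t|^k}{k!}\prod_i\sum_j\sigma_{ij}
\le\frac{2|t|^k}{k!}\Big(\frac1k\sum_{i,j}\sigma_{ij}\Big)^k
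\stackrel{\eqref{e5.3}}{\le}2\Big(\frac{e|t|}{\sqrt k}\Big)^k\le2\cdot2^{-k}. \qedhere \]
\end{proof}

\subsection{Completion of the proof}

Let $V$ be the probability measure with characteristic function $(1-|t|/T)_+$. Esseen's smoothing lemma
\cite[Section XVI.3]{Fe71} gives $\|F_D-\Phi\|_\infty\le2\|(F_D-\Phi)*V\|_\infty+4/T$. Write
$F_D-\Phi=(F_W-\Phi)+(F_D-F_W)$, and apply Fourier inversion to the second summand. This yields
\[ \|F_D-\Phi\|_\infty\le2\|F_W-\Phi\|_\infty+
\frac1\pi\int_{-T}^T\frac{|\varphi_D(t)-\varphi_W(t)|}{|t|}\,dt+\frac4T. \]
Both laws have second moment $1$, so $|\varphi_D(t)-\varphi_W(t)|\le2|t|$. Taking the geometric mean of this
bound and that of Lemma \ref{l5.2}, we see that the integral is at most $4k^{1/4}2^{-k/2}$. By \eqref{e5.2}
and \eqref{e5.3}, we conclude that
\[ \|F_D-\Phi\|_\infty\le902\gamma+\frac{25}{\sqrt k}\le973\gamma\le2^{16}m^2L(\zeta). \]


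\part{Proofs of Theorem \ref*{t2.1}, of the classification and of the applications}

\section{Preparatory lemmas} \label{sec6}

The two lemmas in this section hold for every transitive group $G$. We write $d=d(G)$ and $K=K(G)$.
The first lemma is part (1) of Theorem \ref{t2.1}.

\begin{lem} \label{l6.1}
There is a matrix $\zeta$ with $L(\zeta)\le3K^{-2}$ and $\Delta(\zeta)\ge c$.
\end{lem}
\begin{proof}
Take an invariant space of dimension $d$ as in the definition of $d(G)$. Its character $\chi$ is irreducible
and nontrivial. Let $P$ be the matrix of the orthogonal projection onto this space. Since $P$ commutes with
$G$, all its diagonal entries are equal to $d/n$. Since $P$ is positive semidefinite, $|P(x,y)|\le d/n$.
Moreover, $\sum|P(x,y)|^2=d$ and $\sum_xP(x,g(x))=\chi(g)$ for every $g\in G$.

Set $\zeta\coloneqq\mathrm{Re}\,P$. Then $Z_\zeta=\mathrm{Re}\,\chi(\pi)$ has mean zero. Its variance is $1$
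if $\chi$ is real, and $1/2$ otherwise. Therefore $L(\zeta)\le2^{3/2}(d/n)^2\le3K^{-2}$.

Put $\alpha\coloneqq\chi$ if $\chi$ is real, and $\alpha\coloneqq\chi+\overline\chi$ otherwise. Thus
$\alpha(\pi)$ is a multiple of $Z_\zeta$ with variance $v\in\{1,2\}$. The values of $\alpha$ are algebraic
integers in the field of $|G|$-th roots of unity. An automorphism of this field sends $\alpha(g)$ to
$\alpha(g^j)$ for some $j$ coprime to $|G|$, and $g\mapsto g^j$ is a bijection of $G$. Hence the product of the
nonzero values of $\alpha$ is a nonzero rational integer, and so
\begin{equation} \label{e6.1}
\ave\big[\one_{[\alpha(\pi)\ne0]}\log|\alpha(\pi)|\big]\ge0.
\end{equation}
Suppose that $\Delta(\zeta)\to0$ along some sequence of groups; we may assume that $v$ is constant. Then
$\alpha(\pi)$ converges in distribution to $\mathcal{N}(0,v)$, and $\prob(\alpha(\pi)=0)\to0$. For $R>0$, the
function $f_R(x)\coloneqq\max\{\log|x|,-R\}$ is continuous and satisfies $|f_R(x)|\le R+|x|$. Since the second
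moments are bounded, \eqref{e6.1} gives $\ave[f_R(\mathcal{N}(0,v))]\ge0$. Letting $R\to\infty$, we get
$\ave[\log|\mathcal{N}(0,v)|]\ge0$. However, this expectation equals $\frac12(\log v-\log2-\gamma_0)<0$, where
$\gamma_0$ is Euler's constant. This contradiction completes the proof.
\end{proof}

The second lemma produces an atom from a set with few translates.

\begin{lem} \label{l6.2}
Let $F\subseteq I$ with $s\coloneqq\min\{|F|,n-|F|\}\ge1$, and let $M$ be the number of distinct sets $g(F)$
with $g\in G$. Then there is a matrix $\zeta$ with $L(\zeta)\le9s^{-1/2}$ and $\Delta(\zeta)\ge d/(6M)$.
\end{lem}
\begin{proof}
Let $b\in\rr^I$ be the unit vector in the direction of $\one_F-|F|/n$. Then
$\sum_x|b(x)|^3\le\|b\|_\infty\le\sqrt{2/s}$. Let $b_1,\dots,b_M$ be the translates of $b$, and set
$T\coloneqq\frac1M\sum_jb_jb_j^{\top}$. The matrix $T$ is positive semidefinite, has trace $1$, commutes with
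$G$ and annihilates the constants. So each of its nonzero eigenvalues has multiplicity at least $d$. It follows
that $M\ge d$ and $\|T\|\le1/d$.

Set $r\coloneqq\lfloor d/2\rfloor$, and let $a$ be a standard gaussian vector in the orthogonal complement of
$b_1,\dots,b_r$. Then $\ave[\langle Ta,a\rangle]\ge1-r/d\ge1/2$, and every coordinate of $a$ has variance at
most $1$. Therefore
\begin{equation} \label{e6.2}
\ave\Big[\frac1n\sum_y|a(y)|^3\Big]\le\ave\big[|\gauss|^3\big]<1.6
\qquad\text{and}\qquad \ave\big[6\langle Ta,a\rangle^{3/2}\big]\ge6\cdot2^{-3/2}>2.1.
\end{equation}
Fix a realization of $a$ with $\frac1n\sum|a(y)|^3<6\langle Ta,a\rangle^{3/2}$, and set
$\zeta(x,y)\coloneqq b(x)a(y)$. Then $Z_\zeta$ has the law of $\langle b_J,a\rangle$, with $J$ uniform on $[M]$.
Its mean is zero and its variance is $\langle Ta,a\rangle$, so $L(\zeta)\le6\sqrt{2/s}\le9s^{-1/2}$. Finally,
$Z_\zeta$ vanishes when $J\le r$, and it takes at most $M$ values. Hence it has an atom of mass at least
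$\max\{r,1\}/M\ge d/(3M)$.
\end{proof}


\section{Primitive groups} \label{sec7}

This section is concerned with the following proposition.

\begin{prop} \label{p7.1}
There is an absolute constant $n_0$ with the following property. Let $G$ be a primitive group of degree
$n\ge n_0$ which does not contain $\Alt_n$.
\begin{enumerate}
\item[(1)] If $G$ is not $2$-transitive, then some $\zeta$ satisfies $L(\zeta)\le18n^{-1/4}$ and
$\Delta(\zeta)\ge1/(6K(G))$.
\item[(2)] If $G$ is $2$-transitive, then some $\zeta$ satisfies $L(\zeta)\le Cn^{-1/6}$ and
$\Delta(\zeta)\ge c$.
\end{enumerate}
\end{prop}

\subsection{Groups which are not $2$-transitive}

Fix $x\in I$. A set which is invariant under the stabilizer $G_x$ has at most $n$ translates. So, by Lemma
\ref{l6.2}, it suffices to find such a set $F$ with $\min\{|F|,n-|F|\}\ge\sqrt n/4$.

If all orbits of $G_x$ have size at most $n/2$, then some union of them has size between $n/4$ and $3n/4$, and
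we are done. Otherwise, $G$ has an orbit $\Omega$ on $I^2$ whose valency $|\{y:(x,y)\in\Omega\}|$ exceeds $n/2$.
The complementary relation $\mathcal{R}\coloneqq I^2\setminus\Omega$ is reflexive. Its valency $t$ satisfies
$2\le t<n/2$, because $G$ is not $2$-transitive. Every invariant relation of valency at most $n/2$ is disjoint
from $\Omega$, and so it is contained in $\mathcal{R}$. This applies to $\mathcal{R}^{-1}$. If $t^2\le n/2$, then
it also applies to $\mathcal{R}\circ\mathcal{R}$, and $\mathcal{R}$ is a nontrivial invariant equivalence
relation. This contradicts primitivity. Thus $t>\sqrt{n/2}$, and we may take
$F\coloneqq\{y:(x,y)\in\mathcal{R}\}$.

\subsection{The $2$-transitive groups}

We use the classification of these groups; see \cite[Theorem 5.3]{Ca81} and \cite[Section 7.7]{DM96}.
If $n_0$ is large enough, then $G$ is permutation isomorphic to one of the following.
\begin{enumerate}
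\item[($\mathcal{G}$1)] A group of affine maps of $\ff_p^\ell$ which contains the translations.
\item[($\mathcal{G}$2)] A group between $\mathrm{PSL}_\ell(q)$ and $\mathrm{P\Gamma L}_\ell(q)$, acting on
the points of projective space.
\item[($\mathcal{G}$3)] The group $\mathrm{Sp}_{2\ell}(2)$, acting on the $2^{\ell-1}(2^\ell\pm1)$ quadratic
forms of a given type which polarize to the symplectic form.
\item[($\mathcal{G}$4)] A group between $\mathrm{PSU}_3(q)$ and $\mathrm{P\Gamma U}_3(q)$, acting on $q^3+1$
isotropic points.
\item[($\mathcal{G}$5)] A group between the Suzuki group $\mathrm{Sz}(q)$ and its automorphism group, acting
on $q^2+1$ points.
\item[($\mathcal{G}$6)] A group between the Ree group ${}^2G_2(q)$ and its automorphism group, acting on
$q^3+1$ points.
\end{enumerate}
In every case $d(G)=n-1$. Moreover, the first two moments of $Z_\zeta$ are the same as for $\Sym_n$. So if
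$\zeta$ has zero row and column sums and $|\zeta|\le1$, then
\begin{equation} \label{e7.1}
\ave[Z_\zeta]=0,\qquad \sigma^2=\frac1{n-1}\sum_{x,y}\zeta(x,y)^2 \qquad\text{and}\qquad
L(\zeta)\le\frac1\sigma.
\end{equation}
All the explicit matrices below are of this kind. The events which we discard have probability tending to zero
as $n\to\infty$, and $n_0$ is chosen accordingly.

\subsubsection{Affine groups}

Fix a nonzero linear functional $\lambda$ on $\ff_p^\ell$, and set
$\zeta(x,y)\coloneqq\mathrm{Re}\,\psi_p(\lambda(y)-\lambda(x))$. Then $\sigma^2\ge n/2$. We have $Z_\zeta=0$
unless the linear part of $\pi$ fixes $\lambda$. The linear parts act transitively on the nonzero vectors, so
those which fix $\lambda$ form a proper subgroup. Hence $\Delta(\zeta)\ge1/4$.

\subsubsection{Linear groups with $\ell\ge3$, and symplectic groups}

In these cases we apply Lemma \ref{l6.2}. For the linear groups let $F$ be a hyperplane. Then $M=n$. Also
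$n=q|F|+1$ and $|F|>q$, so $\sqrt n\le|F|\le n/2$.

For the symplectic groups fix a nonzero vector $v$, and let $F$ be the set of forms which vanish at $v$. Then
$M\le4^\ell-1\le3n$. The group is transitive on nonzero vectors, so double counting gives
$|F|/n=(2^{2\ell-1}\pm2^{\ell-1}-1)/(4^\ell-1)\in[1/3,2/3]$. In both cases we get $L(\zeta)\le Cn^{-1/4}$ and
$\Delta(\zeta)\ge c$.

\subsubsection{Linear groups with $\ell=2$}

Here $I=\ff_q\cup\{\infty\}$. Set $a(x)\coloneqq\mathrm{Re}\,\psi_q(x)$, $a(\infty)\coloneqq0$ and
$\zeta(x,y)\coloneqq a(x)a(y)$. Then $\sigma^2\ge q/4$. Every $g\in G$ is a field automorphism followed by a
M\"obius map $\mu$, and $a$ is invariant under field automorphisms. Therefore $Z_\zeta(g)=\sum_xa(x)a(\mu(x))$.
If $g(\infty)\ne\infty$, then $\mu(x)=\alpha+\beta/(x+\delta)$ with $\beta\ne0$, and $Z_\zeta(g)$ is the average
of the four sums $\sum_{x\ne-\delta}\psi_q(\pm x\pm\mu(x))$. By \eqref{e4.1}, we have
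$|Z_\zeta|\le2\sqrt q\le4\sigma$ with probability at least $1-1/n$. Hence $\Delta(\zeta)\ge c$.

\subsubsection{Unitary groups} \label{subsubsec7.2.4}

We may take
\[ I=\{(x,y)\in\ff_{q^2}^2:y+y^q=x^{q+1}\}\cup\{\infty\}, \]
where $\infty$ is the common point of the vertical lines. The group $G$ acts by collineations of the projective
plane. Let $F$ be the section of $I$ by the line $x=0$, so that $|F|=q+1$. Set
$a(x,y)\coloneqq\mathrm{Re}\,\psi_{q^2}(x)$ and $a(\infty)\coloneqq0$. The function $a$ has sum zero, and the sum
of its squares is at least $(n-1)/2$. For the matrix $\zeta\coloneqq(\one_F-|F|/n)\otimes a$ we thus have
\begin{equation} \label{e7.2}
Z_\zeta=\sum_{z\in\pi(F)}a(z),\qquad \sigma^2\ge\frac q4 \qquad\text{and}\qquad
\prob\big(\infty\in\pi(F)\big)=\frac{q+1}n.
\end{equation}
In particular, $L(\zeta)\le Cn^{-1/6}$. It suffices to show that $|Z_\zeta|\le C\sqrt q$ when
$\infty\notin\pi(F)$.

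In that case $\pi(F)$ is the section by a line $y=\alpha x+\beta$. This section is described by the equation
$(x-\alpha^q)^{q+1}=t$, where $t\coloneqq\alpha^{q+1}+\beta+\beta^q\in\ff_q$. We have $t\ne0$, because the section
has $q+1$ points. Hence
\[ |Z_\zeta|\le\Big|\sum_{z^{q+1}=t}\psi_q(z+z^q)\Big|=\Big|\sum_{u\in\ff_q^*}\psi_q(u+t/u)\Big|\le2\sqrt q. \]
To justify the equality, fix $b\in\ff_q$. The number of $z\in\ff_{q^2}$ with norm $t$ and trace $b$, and the number
of $u\in\ff_q^*$ with $u+t/u=b$, add up to $2$; this is seen by factoring $X^2-bX+t$ over $\ff_q$. So the two sums
add up to $2\sum_b\psi_q(b)=0$.

\subsubsection{Suzuki groups}

Let $q=2^{2r+1}$ and $\theta\coloneqq2^{r+1}$, so that $x^{\theta^2}=x^2$ on $\ff_q$. The group $G$ acts by
collineations of projective $3$-space on the Suzuki--Tits ovoid \cite{Ti60}
\[ I=\{(1:x:y:xy+x^{\theta+2}+y^\theta):x,y\in\ff_q\}\cup\{\infty\},\qquad \infty\coloneqq(0:0:0:1). \]
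We need the following estimate, which is proved in Appendix \ref{appendix}. It does not follow from Weil's bound
for curves, since the degree $\theta+1$ exceeds $\sqrt q$.

\begin{lem} \label{l7.2}
For every $s\in\ff_q^*$ we have
$\big|\sum_{x\in\ff_q^*}\psi_q(x^{-1}+sx^{\theta+1})\big|\le C\sqrt q$.
\end{lem}

Let $F$ be the section of $I$ by the plane $x=0$, so that $|F|=q+1$. Let $a$ be equal to $\psi_q(x)$ at the point
with parameters $(x,y)$, and to $0$ at $\infty$. Define $\zeta$ as in Paragraph \ref{subsubsec7.2.4}. Then
\eqref{e7.2} holds again, and it remains to bound $Z_\zeta$ when $\infty\notin\pi(F)$.

In that case $\pi(F)$ is the section by a plane which avoids $\infty$. So it has an equation
\begin{equation} \label{e7.3}
y^\theta+(x+\beta)y=x^{\theta+2}+\alpha x+\gamma.
\end{equation}
Let $\nu(x)$ be the number of solutions $y$; note that $\nu(\beta)=1$. Suppose that $X\coloneqq x+\beta\ne0$.
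Substitute $y=X^{\theta+1}v$, and define $\eta\in\ff_q$ by $\eta^\theta=\beta^{\theta+2}+\alpha\beta+\gamma$.
After division by $X^{\theta+2}$, equation \eqref{e7.3} becomes
\[ v^\theta+v=1+(\beta/X)^2+(\beta/X)^\theta+\alpha X^{-\theta-1}+(\eta X^{-\theta-1})^\theta. \]
The additive map $v\mapsto v^\theta+v$ has kernel $\ff_2$, and its image is the set of elements of trace zero.
The right-hand side has trace $1+\Tr(sX^{-\theta-1})$, where $s\coloneqq\alpha+\eta$. Therefore
$\nu(x)=1-\psi_q(sX^{-\theta-1})$. If $s$ were zero, then the section would be a single point. So $s\ne0$, and
\[ Z_\zeta=\sum_{x\in\ff_q}\psi_q(x)\nu(x)=-\psi_q(\beta)\sum_{X\in\ff_q^*}\psi_q(X+sX^{-\theta-1}). \]
Replacing $X$ by its inverse and applying Lemma \ref{l7.2}, we get $|Z_\zeta|\le C\sqrt q$.

\subsubsection{Ree groups}

Let $q=3^{2r+1}$ and $S\coloneqq{}^2G_2(q)$. We use the following properties of the standard model
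$I=\ff_q^3\cup\{\infty\}$; see \cite{Ti60} and \cite[Section 7.7]{DM96}.
\begin{enumerate}
\item[$\bullet$] The group $S$ has a subgroup $U$ which fixes $\infty$ and acts regularly on $\ff_q^3$. Every
$u\in U$ adds a constant $\alpha(u)$ to the first coordinate.
\item[$\bullet$] The stabilizer in $S$ of the two points $0,\infty$ is cyclic, and it is inverted by an involution
which swaps $0$ and $\infty$. Consequently, every element of $S$ which swaps these points is an involution.
\item[$\bullet$] Every element of $G$ is a field automorphism, acting coordinatewise, followed by an element of $S$.
\end{enumerate}
Set $f(x_1,x_2,x_3)\coloneqq\psi_q(x_1)$ and $f(\infty)\coloneqq0$, and define
$Y(g)\coloneqq\sum_{x\in I}f(g(x))\overline{f(x)}$. For $u,u'\in U$ we have
\begin{equation} \label{e7.4}
Y(ugu')=\psi_q\big(\alpha(u)+\alpha(u')\big)\,Y(g) \qquad\text{and}\qquad Y(g^{-1})=\overline{Y(g)}.
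\end{equation}
We argue as in Gelfand's trick. If $g\in S$ moves $\infty$, then $g=uvu'$, where $u,u'\in U$ and $v$ swaps $0$ and
$\infty$. By \eqref{e7.4}, the number $Y(v)$ is real, and so $Y(g)$ is a real multiple of a cube root of unity. The
same holds for every $g\in G$ which moves $\infty$, since $f$ is invariant under field automorphisms. By \eqref{e7.4}
again, the law of $Y(\pi)$ is invariant under multiplication by cube roots of unity. Hence $Y(\pi)$ is real with
probability at least $\frac13(1-\frac1n)\ge\frac14$.

Set $\zeta(x,y)\coloneqq\mathrm{Im}\big(f(y)\overline{f(x)}\big)$. Then $Z_\zeta=\mathrm{Im}\,Y(\pi)$, and so
$\Delta(\zeta)\ge1/8$. By \eqref{e7.1}, we have $\sigma^2=(n-1)/2$ and $L(\zeta)\le Cn^{-1/2}$. This was the last
case of Proposition \ref{p7.1}.


\section{Groups with an alternating or symmetric action on blocks} \label{sec8}

\subsection{Structure}

The use of Bertrand's postulate in the next proof is borrowed from Babai, Luks and Seress \cite{BLS87}, and the
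commutator computation is the classical one of Bochert.

\begin{lem} \label{l8.1}
Suppose that the transitive group $G$ preserves a partition of $I$ into $k$ blocks of size $m$, where $k\ge8m$, and
that the group induced on the blocks contains $\Alt_k$. Then there are an identification of $I$ with $[m]\times[k]$,
a subgroup $H$ of $\Sym_m$ and a normal subgroup $N$ of $H$ such that
\begin{enumerate}
\item[($\mathcal{S}$1)] $D(N,k)\subseteq G\subseteq H\wr\Sym_k$,
\item[($\mathcal{S}$2)] the components $h_1,\dots,h_k$ of any element of $G$ lie in the same coset of $N$, and
\item[($\mathcal{S}$3)] each component $h_i$ of the random element $\pi$ is uniform on $H$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B_1,\dots,B_k$ be the blocks. For distinct $i,j,l$, a \textit{triangle of type $(i,j,l)$} is an element of $G$
of order $3$ which maps $B_i$ to $B_j$, maps $B_j$ to $B_l$, and fixes all points outside these three blocks.
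\smallskip

\noindent\textit{Step 1: there are triangles of every type.} Choose an odd prime $p$ with $m<p\le2m+1$. Every
$p$-cycle of blocks is induced by an element of $G$ whose order is a power of $p$. Since $p>m$, this element fixes
the remaining blocks pointwise. As $k\ge2p-1$, there are two such elements $g,g'$ whose supports meet in exactly one
block $B$. The commutator $g'g(g')^{-1}g^{-1}$ is the product of the $3$-cycles $(x,g'(x),g(x))$ over $x\in B$, so it
is a triangle. Its conjugates have all possible types, because $\Alt_k$ is $3$-transitive.
\smallskip

\noindent\textit{Step 2: the group $N$.} For $i\ne j$, let $M_{ij}$ be the set of bijections $B_i\to B_j$ which are
restrictions of triangles. Then $M_{ji}=M_{ij}^{-1}$. If an element of $M_{ij}$ comes from a triangle of type
$(i,j,l)$, then it also comes from one of type $(i,j,l')$ for any other $l'\notin\{i,j\}$. To see this, conjugate by
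a triangle of type $(l,l',l'')$, where $l''$ is a new index. Next, let $g,g'$ be triangles of types $(i,j,r)$ and
$(j,l,r')$, where the five indices are distinct. Then $g'g(g')^{-1}$ is a triangle of type $(i,l,r)$ which agrees with
$g'g$ on $B_i$. Hence
\begin{equation} \label{e8.1}
M_{jl}\circ M_{ij}\subseteq M_{il} \qquad\text{for all distinct } i,j,l.
\end{equation}
Identify $B_1$ with $[m]$, and identify every other $B_j$ with $B_1$ through a fixed element of $M_{1j}$. By
\eqref{e8.1}, every $M_{ij}$ now contains the identity. Using \eqref{e8.1} again, we get $M_{ij}\subseteq M_{il}$ and
$M_{jl}\subseteq M_{il}$ for all distinct $i,j,l$. So all the sets $M_{ij}$ are equal to a single set
$N\subseteq\Sym_m$. This set is closed under composition, and hence it is a group.
\smallskip

\noindent\textit{Step 3: $G$ contains $D(N,k)$.} Let $\nu\in N$, and let $j,r,r'$ be distinct. Follow a triangle of
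type $(j,r,r')$ which restricts to $\nu$ on $B_j$ by a triangle of type $(r,j,r')$ which restricts to the identity on
$B_r$. The result maps $B_j$ to itself by $\nu$, and it is supported on $B_j\cup B_r\cup B_{r'}$. Conjugate a triangle
of type $(i,j,l)$ by such elements for the blocks $B_j$ and $B_l$, taking $r,r'\notin\{i,j,l\}$. We find that, for all
$\alpha,\beta\in N$, the group $G$ contains the triangle of type $(i,j,l)$ with restrictions
$\alpha,\beta,(\beta\alpha)^{-1}$.

The choice $\alpha=\beta=1$ shows that $(1,\dots,1;\tau)\in G$ for every even $\tau$. The choice
$(\alpha,\beta)=(\nu,\nu^{-1})$ then shows that $G$ contains the element $t_{ij}(\nu)$ which acts as $\nu$ on $B_i$, as
$\nu^{-1}$ on $B_j$, and trivially elsewhere. The commutator of $t_{ij}(\nu)$ and $t_{il}(\nu')$ acts as $[\nu,\nu']$ on
$B_i$ and trivially elsewhere. Together, these elements generate $D(N,k)$.
\smallskip

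\noindent\textit{Step 4: the group $H$.} Conjugation by an element $(h_1,\dots,h_k;\tau)$ of $G$ permutes the
triangles. So $h_jNh_i^{-1}=N$ whenever $i\ne j$. It follows that the $h_i$ lie in one coset of $N$ and normalize $N$.
Therefore the map which sends the element to $h_1N$ is a homomorphism; let $H/N$ be its image. This gives
($\mathcal{S}$1) and ($\mathcal{S}$2), and it shows that the coset $h_iN$ of the random element is uniform on $H/N$.
Right multiplication by $t_{ij}(\nu)$ replaces $h_i$ by $h_i\nu$, and ($\mathcal{S}$3) follows.
\end{proof}

\subsection{The remaining obstruction}

\begin{lem} \label{l8.2}
Let $k\ge2$, and let $G$ be transitive and satisfy \emph{($\mathcal{S}$1)--($\mathcal{S}$3)}. If $H\subseteq N^{(2)}$,
then $w(G)\le m$. Otherwise, there is a matrix $\zeta$ with $L(\zeta)\le16m^{7/2}n^{-1/2}$ and
$\Delta(\zeta)\ge1/(2m^2)$.
\end{lem}
\begin{proof}
The group $H$ is transitive, because $G$ is. If $H\subseteq N^{(2)}$, then $H$ preserves the orbits of $N$ on the
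diagonal of $[m]^2$. So $N$ is transitive, and \eqref{e1.6} holds.

Otherwise, some orbit $O$ of $N$ on $[m]^2$ has a stabilizer $H_1\ne H$ in $H$. We have $N\subseteq H_1$. Since $H$
permutes the orbits of $N$, the index of $H_1$ is at most $m^2$. For $u,v\in[m]$ and $h\in H$ set
\[ f_{u,v}(h)\coloneqq\one_O\big(h(u),v\big)-\one_O\big(u,h^{-1}(v)\big). \]
These functions all vanish at $h$ if and only if $h\in H_1$. So one of them, say $f=f_{u,v}$, is nonzero on a
proportion at least $1/(2m^2)$ of $H$. We have $f(h)=\sum_x\xi(x,h(x))$, where
\[ \xi(x,y)\coloneqq\one_{[x=u]}\one_O(y,v)-\one_{[y=v]}\one_O(u,x). \]
The matrix $\xi$ has at most $2m$ nonzero entries, all equal to $\pm1$.

Given signs $\varepsilon_{ij}$, set $\zeta((x,i),(y,j))\coloneqq\varepsilon_{ij}\xi(x,y)$. Writing
$\pi=(h_1,\dots,h_k;\tau)$, we have $Z_\zeta=\sum_{i,j}\varepsilon_{ij}Y_{ij}$, where
$Y_{ij}\coloneqq f(h_i)\one_{[\tau(i)=j]}$. By ($\mathcal{S}$2), this statistic vanishes whenever $h_1\in H_1$. By
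($\mathcal{S}$3), it follows that $\prob(Z_\zeta=0)\ge m^{-2}$. The Cauchy--Schwarz inequality gives
$\ave[Y_{ij}]^2\le\ave[Y_{ij}^2]/k$. So the average of $\Var(Z_\zeta)$ over all choices of signs is
\[ \sum_{i,j}\Var(Y_{ij})\ge\Big(1-\frac1k\Big)\sum_i\ave\big[f(h_i)^2\big]\ge\frac k{4m^2}. \]
Choose signs with $\sigma^2\ge k/(4m^2)$. Since $\frac1n\sum|\zeta|^3\le2k$, we get
$L(\zeta)\le16m^3k^{-1/2}=16m^{7/2}n^{-1/2}$.
\end{proof}


\section{Proofs of Theorems \ref*{t2.1}, \ref*{t1.2} and \ref*{t1.3}} \label{sec9}

\subsection{Proof of Theorem \ref{t2.1}}

Part (1) is Lemma \ref{l6.1}. For part (2), choose an invariant partition of $I$ into $k\ge2$ blocks whose size $m$ is
as large as possible. The group $\overline G$ induced on the blocks is primitive. Functions on the set of blocks lift
to functions on $I$, so $d(G)\le d(\overline G)\le k-1$. Therefore
\begin{equation} \label{e9.1}
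m\le K \qquad\text{and}\qquad K(\overline G)\le K.
\end{equation}
If $k<\max\{8m,n_0\}$, then $w(G)\le mk\le\max\{8,n_0\}K^2$. This is excluded by the hypothesis when $C$ is large
enough. So we may assume that $k\ge\max\{8m,n_0\}$.

First suppose that $\overline G$ does not contain $\Alt_k$, and let $\overline\zeta$ be the matrix given by
Proposition \ref{p7.1} for $\overline G$. Set $\zeta(x,y)\coloneqq\overline\zeta(\overline x,\overline y)$, where
$\overline x$ is the block of $x$. Then $Z_\zeta=mZ_{\overline\zeta}$, and so
\[ \Delta(\zeta)=\Delta(\overline\zeta) \qquad\text{and}\qquad L(\zeta)=m^{-2}L(\overline\zeta). \]
Since $n=mk$, we obtain (a) or (b) from \eqref{e9.1}.

Next suppose that $\overline G$ contains $\Alt_k$, and apply Lemmas \ref{l8.1} and \ref{l8.2}. The outcome
$w(G)\le m\le K$ is excluded by the hypothesis, and the other outcome gives (c). \qed

\subsection{Proof of Theorem \ref{t1.2}}

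The upper bound was proved in Section \ref{sec5}. Part (1) of Theorem \ref{t2.1} gives
\begin{equation} \label{e9.2}
B(G)\ge cK^2.
\end{equation}
This suffices if $w(G)\le CK^2$. Otherwise we use part (2). In case (a) we have $B(G)\ge cn^{1/6}$. In cases (b)
and (c), we take a weighted geometric mean of \eqref{e9.2} and the bound given by part (2), and we obtain respectively
\begin{align}
\label{e9.3} B(G)&\ge c\,(K^2)^{1/3}\,(n^{1/4}K^{-1})^{2/3}=c\,n^{1/6},\\
B(G)&\ge c\,(K^2)^{11/15}\,(n^{1/2}K^{-11/2})^{4/15}=c\,n^{2/15}. \nonumber
\end{align}
Since $w(G)\le n$ and $2/15>1/8$, the lower bound follows. \qed

\subsection{Proof of Theorem \ref{t1.3}}

Theorem \ref{t1.2} shows that (iii) implies (ii), and (ii) clearly implies (i). Suppose that (iii) fails, and choose
$G_j\in\mathcal{G}$ with $w(G_j)\to\infty$. The degrees of these groups tend to infinity. After passing to a
subsequence, either $K(G_j)\to\infty$ or $K(G_j)$ is bounded. Apply part (1) of Theorem \ref{t2.1} in the first case,
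and part (2) in the second. In both cases we obtain matrices with $L(\zeta_j)\to0$ and $\liminf\Delta(\zeta_j)>0$.
The normal distribution function is continuous, so the standardized statistics do not converge to $\gauss$, and (i)
fails. \qed

\begin{rem} \label{r9.1}
These matrices can be chosen so that, in addition, $\max|\zeta_j|/\sigma(\zeta_j)\to0$. In Lemma \ref{l6.1} this ratio
is at most $\sqrt2/K$. The explicit matrices in Sections \ref{sec7} and \ref{sec8} have entries bounded by $1$ and
variances tending to infinity. Lifting from the blocks divides the ratio by $m$. Finally, in the proof of Lemma
\ref{l6.2} the gap in \eqref{e6.2} allows us to add $\|a\|_\infty^3/(2\,\ave[\|a\|_\infty^3])$ to the first random
variable. We then also get $\|a\|_\infty\le C\sigma\sqrt{\log n}$, and so the ratio is at most $C\sqrt{(\log n)/s}$.
That lemma is only used with $s\ge\sqrt n/4$.
\end{rem}


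\section{Proofs of applications} \label{sec10}

\begin{proof}[Proof of Corollary \emph{\ref{c3.1}}]
We have $w(\Alt_n)=1$, while $w(G)=n$ for a primitive group $G$ which does not contain $\Alt_n$. So the first and the
last assertions follow from Theorems \ref{t1.2} and \ref{t1.3}. The bound $B(G)\ge cn^{1/6}$ follows from \eqref{e9.2}
if $n<n_0$. If $n\ge n_0$, then it follows from Proposition \ref{p7.1} and the computation in \eqref{e9.3}.
\end{proof}

\begin{proof}[Proof of Corollary \emph{\ref{c3.2}}]
The upper bound is contained in Theorem \ref{t1.2}. The functions with sum zero which are constant on the fibres form
an invariant space of dimension $k-1\ge1$. Hence $K(G)\ge m$, and the lower bound follows from \eqref{e9.2}.
\end{proof}

\begin{proof}[Verification of Example \emph{\ref{ex3.3}}]
The group $G_{m,k}$ satisfies ($\mathcal{S}$1)--($\mathcal{S}$3) with $N=\Alt_m$ and $H=\Sym_m$. If $m\ge4$, then
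$\Alt_m$ is $2$-transitive, and its $2$-closure is $\Sym_m$. If $m\in\{2,3\}$, then $\Alt_m$ is its own $2$-closure.
Now apply Lemma \ref{l8.2} and Theorem \ref{t1.2}.
\end{proof}


\appendix

\section{Proof of Lemma \ref*{l7.2}} \label{appendix}

We view the sum as a sum over the fixed points of a square root of the Frobenius map on a surface. This is how
Deligne and Lusztig treat the Suzuki and Ree groups in \cite[Section 11]{DL76}.

\subsection{The results we use}

All varieties are over $\overline{\ff}_2$, and all sheaves are constructible $\mathbb{Q}_3$-sheaves. We write
$\mathrm{Fr}$ for the Frobenius morphism relative to $\ff_2$. For a regular function $f$ on a variety $X$, let
$\mathcal{L}(f)$ be the Artin--Schreier sheaf. It is the part of the direct image of the constant sheaf under the
double cover $z^2+z=f$ on which the involution $z\mapsto z+1$ acts by $-1$. Besides base change and the
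constructibility of higher direct images with compact support, we use three theorems.
\begin{enumerate}
\item[($\mathcal{T}$1)] (Fujiwara \cite{Fu97}, in the form of Varshavsky \cite[Theorem 1.2.2]{Va05}.) Let
$\phi\colon X\to X$ be a proper morphism, where $X$ and $\phi$ are defined over $\ff_2$. There is an integer $r_0$,
which depends only on $X$ and $\phi$, with the following property. Let $r\ge r_0$ and
$\Psi\coloneqq\mathrm{Fr}^r\circ\phi$. Then, for every sheaf $\mathcal{F}$ on $X$ and every morphism
$u\colon\Psi^*\mathcal{F}\to\mathcal{F}$,
\[ \sum_{\Psi(p)=p}\mathrm{tr}(u_p)=\sum_i(-1)^i\,\mathrm{tr}\big(u\mid H^i_c(X,\mathcal{F})\big). \]
\item[($\mathcal{T}$2)] (Deligne \cite[Section 3.3]{De80}.) If $Y$ is defined over $\ff_q$, then the eigenvalues of
its Frobenius morphism on $H^i_c(Y,\mathbb{Q}_3)$ are algebraic numbers, all of whose complex conjugates have modulus
at most $q^{i/2}$.
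\item[($\mathcal{T}$3)] (Deligne; see \cite[Theorem 4.1.1]{Ka88}.) The Kloosterman sheaf, whose stalk at $t\ne0$ is
$H^1_c(\mathbb{G}_m,\mathcal{L}(y^{-1}+ty))$, is lisse on $\mathbb{G}_m$ and tamely ramified at $t=0$.
\end{enumerate}

\subsection{The sum as a trace}

Let $X\coloneqq\mathbb{G}_m^2$ and $\phi(x,y)\coloneqq(y,x^2)$, which is a finite morphism. The lemma is trivial for
bounded $q$, so we may assume that $r\ge\max\{r_0,1\}$. The map
\[ \Psi(x,y)=\big(y^{2^r},x^{2^{r+1}}\big) \]
satisfies $\Psi^2=\mathrm{Fr}^{2r+1}$, and its fixed points are the pairs $(x,x^\theta)$ with $x\in\ff_q^*$. Set
\[ h_1\coloneqq x^{-1}+sxy,\qquad h_2\coloneqq y^{-1}+s^\theta x^2y,\qquad f\coloneqq h_1+h_2,\qquad
g\coloneqq\sum_{i=0}^rh_1^{2^i}+\sum_{i=0}^{r-1}h_2^{2^i}. \]
Since $s^q=s$, we have $h_1\circ\Psi=h_2^{2^r}$ and $h_2\circ\Psi=h_1^\theta$. It follows that
\begin{equation} \label{ea.1}
g^2+g=f+f\circ\Psi \qquad\text{and}\qquad g+g\circ\Psi=\sum_{i=0}^{2r}f^{2^i}.
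\end{equation}
Let $Y$ be the double cover $z^2+z=f$ of $X$; it is defined over $\ff_q$. By the first identity in \eqref{ea.1},
\[ \widetilde\Psi(x,y,z)\coloneqq\big(\Psi(x,y),z+g(x,y)\big) \]
is an endomorphism of $Y$, and it commutes with $z\mapsto z+1$. On $Y$ we have $z^q+z=\sum_{i=0}^{2r}f^{2^i}$. So, by
the second identity, $\widetilde\Psi^2$ is the Frobenius morphism of $Y$ relative to $\ff_q$.

At a fixed point $(x,x^\theta)$ of $\Psi$ we have $h_1=x^{-1}+sx^{\theta+1}\in\ff_q$ and $h_2=h_1^\theta$, and hence
$g=\Tr(h_1)$. Thus $\widetilde\Psi$ acts on the stalk of $\mathcal{L}(f)$ at this point by $\psi_q(h_1)$. By
($\mathcal{T}$1),
\begin{equation} \label{ea.2}
\sum_{x\in\ff_q^*}\psi_q(x^{-1}+sx^{\theta+1})=
\sum_i(-1)^i\,\mathrm{tr}\big(\widetilde\Psi^*\mid H^i_c(X,\mathcal{L}(f))\big).
\end{equation}
The space $H^i_c(X,\mathcal{L}(f))$ is a direct summand of $H^i_c(Y,\mathbb{Q}_3)$. By ($\mathcal{T}$2), the
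eigenvalues of $\widetilde\Psi^*$ on it have modulus at most $q^{i/4}$.

\subsection{The cohomology groups}

The function $f$ belongs to the family $x^{-1}+y^{-1}+s_1xy+s_2x^2y$, which is parametrized by the affine plane and
does not depend on $q$. By base change and constructibility, the dimensions of the spaces $H^i_c(X,\mathcal{L}(f))$
are bounded by an absolute constant. It remains to show that these spaces vanish for $i\ge3$.

Write $f=x^{-1}+(y^{-1}+t(x)y)$, where $t(x)\coloneqq sx+s^\theta x^2$. For every value of $t$, the rank one sheaf
$\mathcal{L}(y^{-1}+ty)$ on $\mathbb{G}_m$ is wildly ramified at $y=0$. So its cohomology with compact support is
concentrated in degree $1$. Let $\mathcal{K}$ be the resulting sheaf on the $t$-line. Projecting to the $x$-coordinate,
we get
\[ H^i_c\big(X,\mathcal{L}(f)\big)=H^{i-1}_c(\mathbb{G}_m,\mathcal{F}),\qquad\text{where }
\mathcal{F}\coloneqq\mathcal{L}(x^{-1})\otimes t^*\mathcal{K}. \]
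The polynomial $t(x)$ is nonconstant and vanishes at $0$. By ($\mathcal{T}$3), the sheaf $t^*\mathcal{K}$ is therefore
tamely ramified at $x=0$. Hence the wild inertia group at $0$ acts on the generic stalk of $\mathcal{F}$ through the
nontrivial character given by $\mathcal{L}(x^{-1})$. In particular, this stalk has no nonzero coinvariants under the
fundamental group of an open set on which $\mathcal{F}$ is lisse. This means that $H^2_c(\mathbb{G}_m,\mathcal{F})=0$.
The groups of higher degree vanish because $\mathbb{G}_m$ is a curve.

Thus only the degrees $i\le2$ contribute to \eqref{ea.2}, and the sum has modulus at most $C\sqrt q$. \qed


\end{document}
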